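\documentclass[fleqn]{elsart}

\usepackage{amssymb,latexsym,amsmath,amsfonts}

\def \C{\mathbb{C}}
\def \R{\mathbb{R}}
\def \O{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newenvironment{definition}{\begin{Definition}\rm}{\end{Definition}}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}

\newenvironment{proof}%
{\rm \trivlist \item[\hskip \labelsep{\bf Proof. }]}%
{\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}
\begin{frontmatter}
\title{The number of nodes of cubature formulas on the sphere with a
large rotation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cubature formulas of degree $t$ on the two-dimensional sphere
which are invariant under a rotation of order $M$. McLaren's parameter
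count predicts that $t^2/3$ nodes are needed, whereas the known lower
bounds are $t^2/4$ in general and about $0.275\,t^2$ for spherical
designs. First we prove that the predicted bound holds whenever
$M\ge t/2$, for arbitrary weights, and that $14t^2/45-t$ nodes are
needed whenever $M\ge t/3$. Next we show that for $M>t/2$ the nonlinear
moment equations are equivalent to a linear problem, in which the
latitudes are the zeros of a multiple orthogonal polynomial. As a
consequence, if complex nodes are admitted, the least number of nodes
is $M\max\{t/2,\,t-2M/3\}+\O(M)$. The problem without symmetry remains
open.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}

Cubature formulas on the sphere $S^2$ occur in numerical integration,
in the theory of designs and in sharp functional inequalities
\cite{McLaren,DGS,ChangHang}. The least number $N$ of nodes of a
formula of degree $t$ is known only for a few small $t$, see
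\cite{ChengYu} for a recent account. There are $(t+1)^2$ moment
equations and every node carries three parameters. McLaren
\cite{McLaren} therefore called $(t+1)^2/(3N)$ the {\em efficiency} of
a formula, and one expects the best formulas to have about $t^2/3$
nodes. A parameter count is not a lower bound, however. The moment
equations of a particular measure can be dependent, and formulas with
efficiency larger than $1$ do exist.

The lower bounds in the literature are much smaller. The Fisher type
bound \cite{DGS} gives $t^2/4$. For positive weights, linear
programming gives the constant $0.2724\ldots$ \cite{Yudin}. Gorbachev
raised it above $0.275$ for equal weights (see
\cite[Section 1.2]{XuXu}), and the method is refined further in
\cite{ChengYu}. Since the work of Sobolev \cite{Sobolev}, good formulas
are usually sought among those which are invariant under a finite
group, with the orbits chosen so that there are as many unknowns as
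equations \cite{McLaren,Lebedev}. As far as we know, this rule has not
been shown to be necessary for any sequence of groups and degrees in
which it asks for asymptotically more nodes than the bounds above. In
this paper we prove its necessity for cyclic groups of order larger than
$t/2$, and we determine the least number of nodes for these groups up
to a bounded number of orbits.

We will allow complex nodes and weights. Put $u=x+iy$, $v=x-iy$ and
\[
\mathcal S=\{(u,v,z)\in\C^3:\ uv=1-z^2\}.
\]
The real sphere consists of the points with $z\in\R$ and $v=\bar u$.
Denote by $I(f)$ the mean value of $f$ over the real sphere. A {\em
cubature formula of degree} $t\ge1$ consists of distinct nodes
$\xi_1,\ldots,\xi_N\in\mathcal S$ and nonzero weights
$w_1,\ldots,w_N\in\C$ for which
\begin{equation}
\label{cub}
\sum_{i=1}^N w_i\,f(\xi_i)=I(f),\qquad \deg f\le t.
\end{equation}
We call it {\em positive} if the nodes are real and the weights are
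positive. All our lower bounds apply in particular to positive
formulas.

For $M\ge2$ the formula is {\em $M$-invariant} if the nodes and the
weights are preserved by the rotation
$(u,v,z)\mapsto(\zeta u,\zeta^{-1}v,z)$, $\zeta=e^{2\pi i/M}$. The
choice of the axis is no restriction. The only fixed points are the two
poles $(0,0,\pm1)$, and every other orbit has $M$ points. So
\[
N=MK+e,
\]
where $K$ is the number of orbits with $M$ points, which we call {\em
rings}, and $e\in\{0,1,2\}$ is the number of poles among the nodes.
Several rings may lie on the same latitude.

In Section \ref{lower} we prove the lower bounds. Theorem \ref{three}
states that
\[
3K+e\ge 3t-2M+3 .
\]
For $t/2<M\le t$ the two sides are precisely the number of unknowns and
the number of equations. Theorem \ref{five} gives a second inequality,
which is stronger for smaller $M$. In Corollary \ref{cor} we deduce
that $N>t^2/3$ if $M\ge t/2$ and that $N\ge 14t^2/45-t$ if $M\ge t/3$.
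The proofs use a Wronskian as in the classical zero estimates of
Hermite--Pad\'e approximation \cite{Mahler,Shidlovskii}. The new point
is the choice of the functions, namely the minors of a Toeplitz matrix
of Cauchy transforms whose residues have rank one.

In Section \ref{mop} we construct formulas. The closest earlier
constructions place the nodes on latitudes which are fixed beforehand
by a Gauss or Lobatto rule, see \cite{LuoMeng} and \cite{ChengYu}. In
the latter paper Toeplitz moment matrices on each latitude lead to
positive formulas with $(13/32+o(1))t^2$ nodes. Here the latitudes are
unknowns. In Theorem \ref{corr} we show that they are the zeros of a
type II multiple orthogonal polynomial \cite{Nikishin}, as in the
simultaneous quadrature of Borges \cite{Borges}, and that the longitudes
come from the factorization of one polynomial. This gives the least
number of nodes in Theorem \ref{main}. We do not claim that the
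formulas obtained in this way are positive.

\section{Lower bounds for invariant formulas}
\label{lower}

\subsection{Cauchy transforms of the rings}

Consider an $M$-invariant system of nodes and weights. Let
$(u_k,v_k,z_k)$ be a node of the $k$th ring and let $\lambda_k$ be the
total weight of this ring. With
\[
\Pi(z)=(1-z^2)^M,\qquad U_k=u_k^M,\qquad V_k=v_k^M,
\]
the numbers $U_k,V_k$ depend only on the ring and satisfy
\begin{equation}
\label{UV}
U_kV_k=\Pi(z_k),\qquad k=1,\ldots,K.
\end{equation}
Denote by $\lambda_\pm$ the weights of the poles, which are $0$ if the
pole is not a node. We introduce
\[
Q(z)=\frac12\int_{-1}^1\frac{dx}{z-x}=\frac12\log\frac{z+1}{z-1},
\qquad Q'(z)=\frac1{1-z^2},
\]
and, for $\ell\ge1$,
\begin{align*}
A(z)&=\sum_{k=1}^K\frac{\lambda_k}{z-z_k}+\frac{\lambda_+}{z-1}
      +\frac{\lambda_-}{z+1}-Q(z),\\
C_\ell(z)&=\sum_{k=1}^K\frac{\lambda_kU_k^\ell}{z-z_k},\qquad
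C_{-\ell}(z)=\sum_{k=1}^K\frac{\lambda_kV_k^\ell}{z-z_k}.
\end{align*}
Estimates of the form $\O(z^n)$ always refer to $z\to\infty$ and to the
branch of $Q$ which vanishes there.

\begin{lemma}
\label{exact}
The system is a cubature formula of degree $t$ if and only if
\begin{equation}
\label{orders}
A=\O(z^{-t-2}),\qquad C_{\pm\ell}=\O(z^{\ell M-t-2}),\quad \ell\ge1.
\end{equation}
The conditions with $\ell M>t$ hold automatically.
\end{lemma}
\begin{proof}
On $\mathcal S$ the polynomials of degree at most $t$ are spanned by
$u^az^j$ and $v^az^j$ with $a+j\le t$. We have
$I(z^j)=\frac12\int_{-1}^1x^j\,dx$, and $I(u^az^j)=I(v^az^j)=0$ for
$a\ge1$. By invariance the left hand side of (\ref{cub}) also vanishes
if $M$ does not divide $a$. For $a=\ell M$ the error in (\ref{cub}) is
the coefficient of $z^{-j-1}$ in $A$ if $\ell=0$, and in $C_\ell$ or
$C_{-\ell}$ if $\ell\ge1$.
\end{proof}

We collect these functions in the Toeplitz matrix
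\[
T=\begin{pmatrix}
A & C_{-1}/\Pi & C_{-2}/\Pi^2\\
C_1 & A & C_{-1}/\Pi\\
C_2 & C_1 & A
\end{pmatrix}.
\]
With $P_\ell=C_\ell C_{-\ell}/\Pi^\ell$, its principal minors are $A$
and
\begin{align}
\label{B}
B_1&=A^2-P_1,\qquad B_2=A^2-P_2,\\
\label{D}
D&=A^3-2AP_1-AP_2+\frac{C_1^2C_{-2}+C_{-1}^2C_2}{\Pi^2}.
\end{align}
For a formula of degree $t$ we obtain from (\ref{orders}) that
\begin{equation}
\label{minors}
B_1,\,B_2=\O(z^{-2t-4}),\qquad D=\O(z^{-3t-6}).
\end{equation}
So forming minors multiplies the order of vanishing at infinity. The
next lemma shows that it does not multiply the order of the poles at
the rings.

\begin{lemma}
\label{residue}
Let $a\ne\pm1$ and let $m$ be the number of rings with $z_k=a$. For any
branch of $Q$ near $a$, every minor of $T$ has a pole of order at most
$m$ at $a$.
\end{lemma}
\begin{proof}
If $z_k=a$, then $V_k/\Pi(a)=U_k^{-1}$ by (\ref{UV}). Hence
$T=R/(z-a)+H(z)$, where $H$ is holomorphic at $a$ and
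\[
R=\sum_{k:\,z_k=a}\lambda_k\,\bigl(U_k^{\,i-j}\bigr)_{i,j=0}^2
\]
has rank at most $m$. Expand a minor multilinearly in its columns. The
terms with more than $m$ columns from $R$ vanish.
\end{proof}

\subsection{Wronskians}

The function $Q$ has infinitely many branches and is therefore
transcendental over $\C(z)$. So $\C(z)[Q]$ is a polynomial ring in $Q$.
Since $Q'$ is rational, this ring is closed under $d/dz$, and $d/dz$
commutes with the formal derivative $\partial_Q$. By the {\em pole
order} of an element at $1$ or at $-1$ we mean the largest pole order
of its coefficients at that point. Pole orders are subadditive under
multiplication. As $Q'$ has simple poles, $d/dz$ raises the pole order
by at most $1$.

\begin{lemma}
\label{wronskian}
Let $f_0,\ldots,f_r\in\C(z)[Q]$ be linearly independent over $\C$ and
suppose that $\partial_Q$ maps their linear span into itself. Then the
Wronskian $W(f_0,\ldots,f_r)=\det\bigl(f_j^{(i)}\bigr)_{i,j=0}^r$ is a
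nonzero rational function.
\end{lemma}
\begin{proof}
The Wronskian of linearly independent analytic functions is not
identically zero. The operator $\partial_Q$ is nilpotent on the span,
so its trace is $0$. Because it is a derivation which commutes with
$d/dz$, the element $\partial_QW$ equals this trace times $W$. Hence
$W$ does not depend on $Q$.
\end{proof}

We will use two elementary facts. Firstly, the order of vanishing of a
nonzero rational function at infinity is at most the number of its
finite poles, counted with multiplicity. Secondly,
$W(gf_0,\ldots,gf_r)=g^{r+1}W(f_0,\ldots,f_r)$. Taking $g=(z-a)^m$ in
Lemma \ref{residue}, we find the following. If $f_0=1$ and
$f_1,\ldots,f_r$ are minors of $T$, then
\begin{equation}
\label{ringpoles}
W(f_0,\ldots,f_r)\ \textrm{has a pole of order at most}\ (r+1)m
\ \textrm{at}\ a\ne\pm1 .
\end{equation}

\subsection{The number of rings}

\begin{theorem}
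\label{three}
Every $M$-invariant cubature formula of degree $t$ satisfies
\begin{equation}
\label{ineq3}
3K+e\ge 3t-2M+3
\end{equation}
and
\begin{equation}
\label{ineq2}
2K+e\ge t+1 .
\end{equation}
\end{theorem}
\begin{proof}
The functions $1,A,B_1$ have degrees $0,1,2$ in $Q$, and
$\partial_QA=-1$, $\partial_QB_1=-2A$. By Lemma \ref{wronskian},
\begin{equation}
\label{W3}
W=W(1,A,B_1)=A'B_1''-A''B_1'=2(A')^3-A'P_1''+A''P_1'
\end{equation}
is a nonzero rational function. By (\ref{orders}) and (\ref{minors}) we
have $W=\O(z^{-3t-9})$.

We now count its poles. At $a\ne\pm1$ each ring with $z_k=a$
contributes at most $3$, by (\ref{ringpoles}). Let $m$ be the number of
rings with $z_k=1$. Such rings are not real, but we have allowed them.
Put $e_+=1$ if $\lambda_+\ne0$ and $e_+=0$ otherwise. If $m=0$, then at
$z=1$ the pole order of $A'$ is at most $1+e_+$ and that of $P_1$ is at
most $M$. By the last expression in (\ref{W3}), the pole order of $W$
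is at most
\[
\max\{3+3e_+,\ M+3+e_+\}=M+3+e_+ .
\]
If $m\ge1$, then the pole orders of $A'$ and $P_1$ are at most $2$ and
$M+2$, so that of $W$ is at most $M+6$. In both cases it is at most
$M+3+e_++3m$. The same holds at $z=-1$, with $e_-$ defined in the same
way. Hence
\[
3t+9\le 3K+2M+6+e,
\]
which is (\ref{ineq3}).

Finally, the polynomial
$(1-z)^{e_+}(1+z)^{e_-}\prod_{k=1}^K(z-z_k)(z-\bar z_k)$ vanishes at
all the nodes and has a positive mean value. So its degree $2K+e$
exceeds $t$.
\end{proof}

\begin{remark}
Equality holds in (\ref{ineq3}) for several classical positive
formulas.
\[
\begin{array}{l|ccccc}
\textrm{nodes} & t & M & K & e & N\\ \hline
\textrm{octahedron} & 3 & 3 & 2 & 0 & 6\\
\textrm{icosahedron} & 5 & 3 & 4 & 0 & 12\\
\textrm{icosahedron} & 5 & 5 & 2 & 2 & 12\\
\textrm{icosahedron and dodecahedron} & 9 & 5 & 6 & 2 & 32
\end{array}
\]
The last one has the least number of nodes among all positive formulas
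of degree $9$ \cite{ChengYu}.
\end{remark}

For smaller $M$ it pays to use all the principal minors of $T$.

\begin{theorem}
\label{five}
If $M\ge t/5$, then every $M$-invariant cubature formula of degree $t$
satisfies
\begin{equation}
\label{ineq5}
5K\ge 8t-10M-10 .
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{B}) and (\ref{D}) we have
\[
\partial_QA=-1,\qquad \partial_QB_1=\partial_QB_2=-2A,\qquad
\partial_QD=-2B_1-B_2 .
\]
At each of the points $\pm1$ the functions $A$ and $C_{\pm\ell}$ have
pole order at most $1$. So the pole orders of $A,B_1,B_2,D$ at these
points are at most
\begin{equation}
\label{endpoles}
1,\qquad M+2,\qquad 2M+2,\qquad 2M+3 .
\end{equation}

Suppose first that $P_1\ne P_2$. Comparing the coefficients of $Q^3$,
$Q^2$ and $Q$, we see that a linear relation between $1,A,B_1,B_2,D$
has the form $\alpha+\beta(P_1-P_2)=0$. Since $P_1$ and $P_2$ vanish at
infinity, $\alpha=\beta=0$. So Lemma \ref{wronskian} applies to
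$W(1,A,B_1,B_2,D)$. Every term of this determinant is a product of
derivatives of $A,B_1,B_2,D$ whose orders add up to $10$. By
(\ref{orders}) and (\ref{minors}) the Wronskian is $\O(z^{-8t-26})$. By
(\ref{endpoles}) its pole order at each of $\pm1$ is at most $5M+18$,
and by (\ref{ringpoles}) it has at most $5K$ other poles. Hence
$8t+26\le 5K+10M+36$, which is (\ref{ineq5}).

If $P_1=P_2$, then $B_1=B_2$ and Lemma \ref{wronskian} applies to
$W(1,A,B_1,D)$. This Wronskian is $\O(z^{-6t-18})$, its pole order at
each of $\pm1$ is at most $3M+12$, and it has at most $4K$ other poles.
So $4K\ge 6t-6M-6$. Because $M\ge t/5$, this implies (\ref{ineq5}).
\end{proof}

\begin{corollary}
\label{cor}
Consider an $M$-invariant cubature formula of degree $t$ with $N$
nodes.
\begin{itemize}
\item[{\rm(i)}] If $M\ge t/2$, then $N>t^2/3$. In particular, the
efficiency is smaller than $(1+1/t)^2$.
\item[{\rm(ii)}] If $M\ge t/3$, then $N\ge\frac{14}{45}t^2-t$.
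\end{itemize}
\end{corollary}
\begin{proof}
Put $\alpha=M/t$. Since $e\le2$, inequality (\ref{ineq3}) gives
$N>\alpha(1-2\alpha/3)\,t^2$. The factor $\alpha(1-2\alpha/3)$ is
concave and equals $1/3$ for $\alpha=1/2$ and for $\alpha=1$. This
proves (i) for $M\le t$. If $M>t$, then (\ref{ineq2}) gives
\[
N\ge (t-1)K+(2K+e)\ge\tfrac12(t-1)^2+t+1>t^2/3 .
\]
For $9/20\le\alpha\le1/2$ we have
$\alpha(1-2\alpha/3)\ge63/200>14/45$. For $1/3\le\alpha\le9/20$ we use
(\ref{ineq5}), which gives
\[
N\ge\tfrac15\alpha(8-10\alpha)\,t^2-2M .
\]
The coefficient of $t^2$ is concave in $\alpha$ and has the values
$14/45$ and $63/200$ at the endpoints. Since $2M\le t$, we obtain (ii).
\end{proof}

\begin{remark}
The proof of (\ref{ineq3}) carries over to the area measure on the unit
disk, with the rotations about the origin. The variable $z$ is replaced
by $s=uv$, the polynomial $\Pi$ by $s^M$, and $Q$ by $\log(s/(s-1))$.
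Now $e\in\{0,1\}$ records whether the origin is a node. We have
\[
A=\O(s^{-\lfloor t/2\rfloor-2}),\qquad
C_{\pm1}=\O(s^{-\lfloor (t-M)/2\rfloor-2}),\qquad
B_1=\O(s^{-t-3}).
\]
The Wronskian (\ref{W3}) has at most $M+3+e$ poles at $0$ and at most
$3$ at $1$, in addition to at most $3$ for each ring. Hence
$3K+e\ge\lfloor 3t/2\rfloor-M+2$. For $t/2\le M\le t$ this gives
$N>t^2/6$, which is the parameter count for the disk.
\end{remark}

\section{Multiple orthogonality and minimal formulas}
\label{mop}

\subsection{Reduction to a linear problem}

In this subsection and the next we suppose that $t/2<M\le t$. Then only
$A$ and $C_{\pm1}$ are restricted by Lemma \ref{exact}. The rings are
still subject to the nonlinear constraints (\ref{UV}). These constraints
are what cancels the double poles of $B_1$, and we now use this
cancellation to eliminate them.

\begin{definition}
\label{defV}
For a polynomial $\omega$, let $\rho$ and $\sigma$ be the polynomials
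for which
\[
R_1=\omega Q-\rho,\qquad R_2=\Pi\,(\omega Q^2-2\rho Q)+\sigma
\]
are both $\O(z^{-1})$. They depend linearly on $\omega$. For $K\ge1$
put
\[
n_1=t-K+1,\qquad n_2=2t-2M-K+3,
\]
and denote by $\mathcal V_K$ the linear space of all $\omega$ of degree
at most $K$ with
\begin{equation}
\label{HP}
R_1=\O(z^{-n_1-1}),\qquad R_2=\O(z^{-n_2-1}).
\end{equation}
The $j$th condition in (\ref{HP}) is void if $n_j\le0$.
\end{definition}

The logarithms cancel in the combination
\begin{equation}
\label{Phi}
\Phi=\Pi R_1^2-\omega R_2=\Pi\rho^2-\omega\sigma .
\end{equation}
The second expression shows that $\Phi$ is a polynomial. For
$\omega\in\mathcal V_K$ the first one shows that
\begin{equation}
\label{degPhi}
\deg\Phi\le 2(K+M-t-2).
\end{equation}
The elements of $\mathcal V_K$ are type II multiple orthogonal
polynomials for two weights on $[-1,1]$. The second weight changes
sign.

\begin{lemma}
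\label{orth}
Let
\[
h(y)=\mathrm{p.v.}\!\int_{-1}^1\frac{(1-x^2)^M}{x-y}\,dx,
\qquad -1<y<1 .
\]
A polynomial $\omega$ of degree at most $K$ belongs to $\mathcal V_K$
if and only if
\begin{align}
\label{o1}
\int_{-1}^1\omega(y)\,y^j\,dy&=0,\qquad 0\le j<n_1,\\
\label{o2}
\int_{-1}^1\omega(y)\,y^j\,h(y)\,dy&=0,\qquad 0\le j<n_2 .
\end{align}
\end{lemma}
\begin{proof}
Since $R_1(z)=\frac12\int_{-1}^1\omega(y)(z-y)^{-1}dy$, the first
condition in (\ref{HP}) is (\ref{o1}). For a polynomial $p$ the
coefficients of $z^{-1}$ in $pQ$ and in $pQ^2$ are
\[
\frac12\int_{-1}^1p(x)\,dx\qquad\textrm{and}\qquad
\frac14\int_{-1}^1\int_{-1}^1\frac{p(x)-p(y)}{x-y}\,dx\,dy .
\]
Furthermore,
$\rho(x)=\frac12\int_{-1}^1\frac{\omega(x)-\omega(y)}{x-y}\,dy$. Put
$g(x)=x^j\Pi(x)$. After symmetrizing in $x$ and $y$, we find that the
coefficient of $z^{-j-1}$ in $R_2$ is
\[
\frac14\int_{-1}^1\int_{-1}^1
\frac{g(x)\omega(y)-g(y)\omega(x)}{x-y}\,dx\,dy
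=\frac12\int_{-1}^1\omega(y)\ \mathrm{p.v.}\!\int_{-1}^1
\frac{g(x)}{x-y}\,dx\,dy .
\]
The inner integral equals $y^jh(y)$ plus a polynomial of degree less
than $j$. If $j<n_2$, then $j\le n_1$, because $n_2-n_1=t-2M+2\le1$. So
this polynomial does not contribute when (\ref{o1}) holds, and the
lemma follows.
\end{proof}

We call $\omega\in\mathcal V_K$ {\em admissible} if it has exactly
degree $K$, its zeros are simple and different from $\pm1$, and it has
no zero in common with $\rho$.

\begin{theorem}
\label{corr}
Let $\omega\in\mathcal V_K$ be admissible, with zeros $z_1,\ldots,z_K$.
Then $\Phi\ne0$. Write $\Phi=\varphi_+\varphi_-$, where both factors
have degree at most $K+M-t-2$. The rings given by
\begin{equation}
\label{rings}
\lambda_k=\frac{\rho(z_k)}{\omega'(z_k)},\qquad
U_k=\frac{\varphi_+(z_k)}{\rho(z_k)},\qquad
V_k=\frac{\varphi_-(z_k)}{\rho(z_k)},\qquad k=1,\ldots,K,
\end{equation}
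form an $M$-invariant cubature formula of degree $t$ with $MK$ nodes.

Conversely, if $n_1,n_2\ge0$, then every $M$-invariant formula of
degree $t$ with $e=0$ and with $K$ rings on distinct latitudes
$z_k\ne\pm1$ is obtained in this way.
\end{theorem}
\begin{proof}
By (\ref{Phi}) we have $\Phi(z_k)=\Pi(z_k)\rho(z_k)^2\ne0$. So
$\Phi\ne0$, the factorization exists by (\ref{degPhi}), and the numbers
(\ref{rings}) satisfy (\ref{UV}). Choose $u_k$ with $u_k^M=U_k$ and put
$v_k=(1-z_k^2)/u_k$. Then $v_k^M=V_k$, and the orbit of $(u_k,v_k,z_k)$
is the required ring. The degrees of $\rho$ and $\varphi_\pm$ are less
than $K$, so a partial fraction decomposition gives
\[
A=\frac{\rho}{\omega}-Q=-\frac{R_1}{\omega}=\O(z^{-t-2}),\qquad
C_{\pm1}=\frac{\varphi_\pm}{\omega}=\O(z^{M-t-2}).
\]
Since $2M>t$, Lemma \ref{exact} shows that the formula has degree $t$.

For the converse put $\omega=\prod_k(z-z_k)$ and
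$\varphi_\pm=\omega C_{\pm1}$. By (\ref{orders}) the $\varphi_\pm$ are
polynomials of degree at most $K+M-t-2$. The function $\omega(A+Q)$ is
a polynomial and $\omega A=\O(z^{-n_1-1})$. As $n_1\ge0$, this
polynomial is $\rho$ and $R_1=-\omega A$. Taking residues we get
(\ref{rings}), and $\rho(z_k)\ne0$ because $\lambda_k\ne0$. By
(\ref{UV}),
\[
\tilde\sigma=(\Pi\rho^2-\varphi_+\varphi_-)/\omega
\]
is a polynomial, and by (\ref{minors})
\[
\Pi\,(\omega Q^2-2\rho Q)+\tilde\sigma
=\frac{\Pi R_1^2-\varphi_+\varphi_-}{\omega}
=\omega\,\Pi B_1=\O(z^{-n_2-1}).
\]
As $n_2\ge0$, we conclude that $\tilde\sigma=\sigma$. Hence
$\omega\in\mathcal V_K$ is admissible and $\Phi=\varphi_+\varphi_-$.
\end{proof}

\begin{remark}
\label{positive}
Suppose that an admissible $\omega$ is real, that its zeros lie in
$(-1,1)$, that all $\lambda_k>0$ and that $\Phi\ge0$ on $\R$. Then we
can take $\varphi_-(z)=\overline{\varphi_+(\bar z)}$, and the formula is
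positive. In the converse part of Theorem \ref{corr}, every positive
formula has these four properties.
\end{remark}

\subsection{The dimension of $\mathcal V_K$}

It is not clear from Lemma \ref{orth} how large $\mathcal V_K$ is,
because the two weights are not known to form a perfect system. The
Wronskian determines the dimension up to $1$, and this is enough to
produce admissible polynomials. Put
\[
\delta_K=K+1-n_1-n_2=3K-3t+2M-3,\qquad d_K=\dim\mathcal V_K .
\]

\begin{lemma}
\label{dim}
If $\delta_K\ge0$, then $d_K\le\delta_K+1$. If $n_1,n_2\ge0$, then
$d_K\ge\delta_K$.
\end{lemma}
\begin{proof}
The second statement follows by counting the conditions (\ref{HP}). For
the first, let $\omega\in\mathcal V_K$ be nonzero and suppose that
$R_2=\O(z^{-n_2-1-\mu})$ with $\mu\ge0$. The functions $\omega$, $R_1$
and $R_2/\Pi$ have degrees $0,1,2$ in $Q$, and
\[
\partial_QR_1=\omega,\qquad \partial_Q(R_2/\Pi)=2R_1 .
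\]
By Lemma \ref{wronskian} their Wronskian is a nonzero rational
function. Its only finite poles are at $\pm1$, and each has order at
most $M+3$. At infinity the three functions are $\O(z^K)$,
$\O(z^{K-t-2})$ and $\O(z^{K-2t-4-\mu})$, so the Wronskian is
$\O(z^{3K-3t-9-\mu})$. It follows that $3t+9+\mu-3K\le 2M+6$, that is,
$\mu\le\delta_K$. Thus the $\delta_K+1$ further linear conditions which
express that $\mu=\delta_K+1$ force $\omega=0$.
\end{proof}

\begin{lemma}
\label{generic}
Suppose that $K\ge2$, $n_1,n_2\ge0$ and $d_K-d_{K-1}\ge3$. Then
$\mathcal V_K$ contains an admissible polynomial.
\end{lemma}
\begin{proof}
For $a\in\C$ consider the linear map
\[
\mathcal V_K\to\C^3,\qquad
\omega\mapsto\bigl(\omega(a),\rho(a),\sigma(a)\bigr).
\]
If $\omega$ is in the kernel, we can divide $\omega,\rho,\sigma,R_1,R_2$
by $z-a$, and we find that $\omega/(z-a)\in\mathcal V_{K-1}$. So the
kernel has dimension at most $d_{K-1}$ and the map is surjective.
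Similarly, consider the map which sends $\omega$ to the coefficients of
$z^K$ in $\omega$, of $z^{-n_1-1}$ in $R_1$ and of $z^{-n_2-1}$ in
$R_2$. Its kernel is $\mathcal V_{K-1}$, so it is surjective as well.

It follows that each of the conditions $\deg\omega<K$, $\omega(1)=0$
and $\omega(-1)=0$ defines a hyperplane in $\mathcal V_K$. For every
$a$, the equations $\omega(a)=\rho(a)=0$ define a subspace of
codimension $2$. The union of these subspaces is a constructible set of
dimension at most $d_K-1$.

Finally, $\mathcal V_K$ contains two linearly independent polynomials.
Outside the finite set of zeros of their Wronskian, the equations
$\omega(a)=\omega'(a)=0$ define a subspace of codimension $2$. At the
remaining points $a$ the codimension is at least $1$. So the
polynomials with a multiple zero also form a set of dimension at most
$d_K-1$. Any $\omega$ outside these finitely many exceptional sets is
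admissible.
\end{proof}

\begin{remark}
If $\delta_K=0$, then $d_K\le1$ by Lemma \ref{dim}. So in the converse
part of Theorem \ref{corr} the latitudes and the weights of a formula
with equality in (\ref{ineq3}) are unique. For $t=5$, $M=3$, $K=4$ we
have
\[
\omega=z^4-\tfrac23z^2+\tfrac1{45},\qquad \rho=z^3-\tfrac13z,\qquad
\Phi=\tfrac{256}{91125},
\]
and (\ref{rings}) with $\varphi_\pm=\sqrt\Phi$ gives the icosahedron.
\end{remark}

\subsection{The least number of nodes}

\begin{theorem}
\label{main}
Let $M\ge3$ and $M>t/2$. There exists an $M$-invariant cubature formula
of degree $t$ with $e=0$ and
\begin{equation}
\label{upper}
K\le\max\Bigl\{\Bigl\lceil\frac{t+1}2\Bigr\rceil,\
t+3-\Bigl\lfloor\frac{2M}3\Bigr\rfloor\Bigr\}.
\end{equation}
The least number $N(t,M)$ of nodes of an $M$-invariant formula of
degree $t$, with complex nodes and weights, satisfies
\begin{equation}
\label{asymp}
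-\frac M2\ \le\ N(t,M)-M\max\Bigl\{\frac t2,\ t-\frac{2M}3\Bigr\}\ \le\ 4M .
\end{equation}
In particular, $\min_{M>t/2}N(t,M)=t^2/3+\O(t)$ as $t\to\infty$.
\end{theorem}
\begin{proof}
If $M>t$, then by Lemma \ref{exact} we can place one ring at each node
of the Gauss--Legendre rule with $\lceil(t+1)/2\rceil$ nodes. So let
$M\le t$ and put
\[
K_0=t+1-\lfloor 2M/3\rfloor,\qquad\textrm{so that}\qquad
\delta_{K_0}\in\{0,1,2\}.
\]

Suppose first that $2t-2M+3\le K_0+1$. Take
$K=\max\{\lceil(t+1)/2\rceil,\,2t-2M+3\}$, which satisfies
(\ref{upper}). Then $n_1\le K$ and $n_2\le0$, so the Legendre
polynomial of degree $K$ belongs to $\mathcal V_K$. Its zeros are
simple and lie in $(-1,1)$, and the numbers $\rho(z_k)/\omega'(z_k)$
are the positive Gaussian weights. Hence it is admissible.

Suppose next that $K_0+2\le 2t-2M+3$. Since $M\ge3$, we then have
$n_1,n_2\ge0$ for $K=K_0,K_0+1,K_0+2$. By Lemma \ref{dim}, each of the
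three numbers $d_K-\delta_K$ is $0$ or $1$, so they cannot decrease
strictly twice in a row. Because $\delta_K-\delta_{K-1}=3$, we get
$d_K-d_{K-1}\ge3$ for $K=K_0+1$ or for $K=K_0+2$. Lemma \ref{generic}
now gives an admissible polynomial.

In both cases Theorem \ref{corr} provides a formula which satisfies
(\ref{upper}). This implies the upper bound in (\ref{asymp}). The lower
bound follows from Theorem \ref{three} and $e\le2$. For the last
statement, combine Corollary \ref{cor}(i) with (\ref{asymp}) for
$M=\lfloor t/2\rfloor+1$.
\end{proof}

\section{Conclusion}
\label{conclusion}

Theorem \ref{three} shows that a cubature formula of degree $t$ with a
rotation of order $M>t/2$ has at least as many parameters as it has
equations to satisfy. McLaren's value $t^2/3$ is therefore a true lower
bound for such formulas, whatever the signs of the weights. The reason
is the logarithm in the Cauchy transform of the surface measure, which
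keeps the Wronskian (\ref{W3}) from vanishing. By Theorem \ref{main} the
bound is attained up to $\O(t)$ nodes on the complex sphere. The
formulas which attain it are found by solving the linear equations of
Lemma \ref{orth} and factoring the polynomials $\omega$ and $\Phi$.

Two questions are not answered here. We have not determined the least
number of nodes of a {\em positive} invariant formula. It may be larger
than $N(t,M)$, and Remark \ref{positive} only gives a criterion for
positivity. Furthermore, our method needs a rotation whose order is
comparable to $t$. Whether every cubature formula of degree $t$ on the
sphere has at least $(1/3-o(1))t^2$ nodes remains open.

\end{document}
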